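\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\sO}{\mathscr{O}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\DB}{\underline{\Omega}}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{construction}[thm]{Construction}
\numberwithin{equation}{section}

\title[Vanishing theorems for reflexive differentials]{Vanishing theorems for
reflexive differentials -- Optimal ranges and a local criterion}
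\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all bidegrees in which Kodaira--Akizuki--Nakano vanishing holds for
reflexive differentials on klt varieties. For positive twists we prove a
vanishing theorem whose range depends on the dimension of the singular locus and
on the Du~Bois level of the singularities. Factorial terminal hypersurfaces show
that this range is optimal.

For an isolated quasihomogeneous rational singularity, we show that vanishing for
positive twists on all projective varieties with that singularity is equivalent
to a local condition. Finally, we prove that the canonical K\"ahler lift of a
closed algebraic reflexive one-form is algebraic, answering a question of Greb,
Kebekus and Peternell.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a normal variety $X$, the simplest substitute for the bundle of $p$-forms is
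the sheaf $\Omega^{[p]}_X=(\Omega^p_X)^{**}$ of reflexive differentials. If $X$
is klt, or more generally has rational singularities, its sections extend to every
resolution \cite{GKKP11,KS21}, and so behave much like forms on a manifold. Its
higher cohomology is less well understood. If $X$ is projective of dimension $n$
and $\sL$ is an ample line bundle, the Kodaira--Akizuki--Nakano theorem suggests
that
\begin{align}
H^q\bigl(X,\,\Omega^{[p]}_X\otimes\sL\bigr)&=0 &&\text{for } p+q>n, \label{eq:pos}\\
H^q\bigl(X,\,\Omega^{[p]}_X\otimes\sL^{-1}\bigr)&=0 &&\text{for } p+q<n. \label{eq:neg}
\end{align}
On a singular variety these two statements are not Serre dual to each other.

For klt varieties, Greb, Kebekus and Peternell proved \eqref{eq:pos} when $p=n$ or
$q=n$, and \eqref{eq:neg} when $p=0$ or $q\le1$ \cite[Sect.~4.1]{GKP14}. They also
found a terminal fourfold on which \eqref{eq:pos} fails for $(p,q)=(3,2)$ and
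\eqref{eq:neg} fails for $(p,q)=(1,2)$. Both bidegrees are adjacent to the line
$p+q=n$, as are those obtained by taking products with manifolds. This leaves open
what happens further from that line, and which singularities cause the failure.

\subsection*{Outline of the paper}

\subsubsection*{The optimal range}
Our first result is proved in Sections~\ref{sec:van} and~\ref{sec:ex}. It uses the
notion of pre-$k$-Du~Bois singularities, recalled in Definition~\ref{def:pre}. For
$k=0$ this condition holds for all rational singularities, and in particular for
klt ones.

\begin{thm}[Optimal range for positive twists]\label{thm:A}
Let $n,k,s,p,q$ be non-negative integers with $s\le n-2k-2$, with $p,q\le n$, and
with $p+q>n$. Then the following are equivalent.
\begin{enumerate}
\item We have $H^q(X,\Omega^{[p]}_X\otimes\sL)=0$ for every ample line bundle $\sL$
on every $n$-dimensional projective variety $X$ with rational, pre-$k$-Du~Bois
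singularities and $\dim X_{\rm sing}\le s$.
\item We have $p=n$, or $q\ge n-k$, or $p+q\ge n+s+2$.
\end{enumerate}
If (2) fails, then (1) already fails for a factorial terminal hypersurface
$X\subset\bP^{n+1}$ and $\sL=\sO_X(1)$.
\end{thm}

The bound $s\le n-2k-2$ is used only to construct the examples. For $k=0$ it holds
on every normal variety. Thus \eqref{eq:pos} can fail on klt varieties in every
bidegree with $p,q<n$. For isolated singularities, it can fail only when
$p+q=n+1$.

\begin{thm}[Optimal range for negative twists]\label{thm:B}
Let $p,q\ge0$ and $p+q<n$. Then \eqref{eq:neg} holds for all projective klt
varieties of dimension $n$ and all ample line bundles if and only if $p=0$ or
$q\le1$. In all other cases it fails for a variety whose only singularity is an
isolated Gorenstein terminal point.
\end{thm}

\subsubsection*{A local criterion}
Let $C$ be a normal affine variety with a positively graded coordinate ring, smooth
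away from its vertex. A normal variety is \emph{of type $C$} if each of its
singular points has an \'etale neighbourhood with a smooth morphism to $C$. In
Section~\ref{sec:local} we show that vanishing on varieties of type $C$ detects the
higher cohomology of the Du~Bois complexes $\DB^a_C$.

\begin{thm}[Local criterion for vanishing]\label{thm:C}
Assume that $C$ has dimension $c$ and rational singularities. For every $j\ge0$ the
following are equivalent.
\begin{enumerate}
\item We have $H^{\dim X-j}(X,\Omega^{[p]}_X\otimes\sL)=0$ for all projective $X$
of type $C$, all ample $\sL$ and all $p>j$.
\item We have $\sH^i(\DB^a_C)=0$ for all $a$ and all $i\ge\max\{1,\,c-j-1\}$.
\end{enumerate}
In particular, \eqref{eq:pos} holds on all projective varieties of type $C$ if and
only if $\DB^a_C\simeq\Omega^{[a]}_C$ for all $a$.
\end{thm}

Among quasihomogeneous isolated rational hypersurface singularities of dimension at
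least three, only the threefold node has this last property; see
Corollary~\ref{cor:node}.

\subsubsection*{Closed one-forms}
A closed reflexive one-form $\sigma$ on a klt variety has local holomorphic
primitives. Their K\"ahler differentials glue to a holomorphic K\"ahler form
$\sigma_K$ that lifts $\sigma$ \cite[Thms.~5.4 and 5.6]{GKP14}. It is asked in
\cite[Questions~5.8]{GKP14} whether $\sigma_K$ is algebraic when $\sigma$ is.
Section~\ref{sec:one} gives a positive answer.

\begin{thm}[Algebraicity of the K\"ahler lift]\label{thm:D}
Let $X$ be a variety with rational singularities and
$\sigma\in H^0(X,\Omega^{[1]}_X)$ a closed algebraic form. Then $\sigma$ has local
holomorphic primitives, and $\sigma_K$ is an algebraic section of $\Omega^1_X$.
\end{thm}

\subsubsection*{Earlier work}
Graf extended the case $q=n$ of \eqref{eq:pos} to Weil divisorial sheaves
\cite[Sect.~13]{Gra}. J\"order related the failure of \eqref{eq:neg} in bidegree
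$(1,2)$ to the Poincar\'e Lemma, and showed that the reflexive Fr\"olicher spectral
sequence need not degenerate \cite{Jor}. For threefolds in positive characteristic,
see \cite{Kaw}.

The existence of a three-dimensional counterexample is left open in
\cite[Sect.~1]{GKP14}. On a Gorenstein Fano threefold one has
$\Omega^{[2]}_X\otimes\omega_X^{-1}\cong\mathscr T_X$, so this case is implicit in
Namikawa's example with $H^2(X,\mathscr T_X)\neq0$ \cite{Nam97}. Our hypersurfaces
are modelled on Zariski's sextic with six cusps on a conic, and their cohomology is
computed by the classical method of defects of linear systems.

\subsubsection*{General Remark}
We work over $\bC$. The scope of the paper is limited. It completes the study of
vanishing ranges begun in \cite{GKP14}, using established Du~Bois theory and
explicit examples. It does not address the deeper questions on pluri-forms raised
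there. Moreover, Theorem~\ref{thm:C} is proved only for isolated quasihomogeneous
singularities; see Question~\ref{q}.

\section{Du Bois complexes}

Let $X$ be reduced of pure dimension $n$. We write
$\DB^p_X=\mathrm{Gr}^p_F\DB^\bullet_X[p]$. This is a bounded complex with coherent
cohomology in non-negative degrees. It is contravariantly functorial in $X$ and
agrees with $\Omega^p_X$ on the smooth locus.

\subsection{Known results}

\begin{fact}[{\cite[Sect.~7.3, Thm.~7.29]{PS08}}]\label{f:van}
The complex $\DB^\bullet_{X^{an}}$ resolves the constant sheaf $\bC$, and
$\sH^i(\DB^p_X)=0$ for $p+i>n$. If $X$ is projective and $\sL$ is ample, then
$\bH^q(X,\DB^p_X\otimes\sL)=0$ for $p+q>n$.
\end{fact}

\begin{fact}[{\cite{Kov99,HJ14,KS21}}]\label{f:rat}
If $X$ has rational singularities, then $\DB^0_X\simeq\sO_X$, and
$\sH^0(\DB^p_X)=\Omega^{[p]}_X$ for all $p$.
\end{fact}

\begin{fact}[{\cite[Exp.~V]{GNPP}, \cite{SVV}}]\label{f:hyp}
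If $H$ is a general member of a very ample linear system on $X$, then there are
exact triangles
\[
\DB^{p-1}_H\otimes\sO_H(-H)\to\DB^p_X\otimes^{\mathbf L}\sO_H\to\DB^p_H\xrightarrow{+1}.
\]
\end{fact}

\begin{defn}[{\cite{SVV}}]\label{def:pre}
We call $X$ \emph{pre-$k$-Du~Bois} if $\sH^i(\DB^p_X)=0$ for all $i\ge1$ and all
$p\le k$.
\end{defn}

\subsection{Comparison with reflexive differentials}

\begin{lem}\label{lem:comp}
Let $X$ be projective with rational singularities, let $\sL$ be ample, and assume
that $p+q>n$.
\begin{enumerate}
\item If $H^q(X,\Omega^{[p]}_X\otimes\sL)\neq0$, then there is an index $i$ with
$1\le i\le n-p$ such that $\sH^i(\DB^p_X)$ is non-zero and has support of dimension
at least $q-1-i$.
\item If $p+q>n+1$, then
$H^q(X,\Omega^{[p]}_X\otimes\sL)\cong\bH^{q-1}(X,\tau_{\ge1}\DB^p_X\otimes\sL)$.
\end{enumerate}
\end{lem}
\begin{proof}
Fact~\ref{f:rat} gives an exact triangle
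$\Omega^{[p]}_X\to\DB^p_X\to\tau_{\ge1}\DB^p_X\xrightarrow{+1}$. By
Fact~\ref{f:van}, the connecting map
\[
\bH^{q-1}(X,\tau_{\ge1}\DB^p_X\otimes\sL)\to H^q(X,\Omega^{[p]}_X\otimes\sL)
\]
is surjective, and it is bijective if $p+q-1>n$. If its source is non-zero, then
$H^{q-1-i}(X,\sH^i(\DB^p_X)\otimes\sL)\neq0$ for some $i\ge1$. This gives the bound
on the support, and Fact~\ref{f:van} gives $i\le n-p$.
\end{proof}

\subsection{Smooth morphisms}

The \emph{leading pair} of $X$ is the lexicographically largest pair $(i,a)$ with
$\sH^i(\DB^a_X)\neq0$.

\begin{lem}\label{lem:smooth}
Let $g:Y\to X$ be smooth and surjective, of relative dimension $\rho$. If $(i,a)$
is the leading pair of $X$, then $(i,a+\rho)$ is the leading pair of $Y$, and there
is a canonical isomorphism
\[
\sH^i(\DB^{a+\rho}_Y)\cong g^*\sH^i(\DB^a_X)\otimes\omega_{Y/X}.
\]
\end{lem}
\begin{proof}
A hyperresolution of $X$ pulls back to one of $Y$. The relative cotangent sequences
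and flat base change then give a natural finite filtration of $\DB^p_Y$ with graded
pieces $g^*\DB^b_X\otimes\Omega^{p-b}_{Y/X}$, for $p-\rho\le b\le p$. The piece
with $b=p-\rho$ is the top quotient.

No piece has cohomology in degrees greater than $i$, and the pieces with $b>a$ have
none in degree $i$. The long exact cohomology sequences give all the assertions.
\end{proof}

\section{A vanishing theorem of Kodaira--Akizuki--Nakano type}\label{sec:van}

This section proves the implication (2)$\Rightarrow$(1) of Theorem~\ref{thm:A}.

\begin{thm}[KAN-type vanishing]\label{thm:van}
Let $X$ be a projective variety of dimension $n$ with rational, pre-$k$-Du~Bois
singularities and $\dim X_{\rm sing}\le s$. Let $\sL$ be ample and $p+q>n$. If
$p=n$, or $q\ge n-k$, or $p+q\ge n+s+2$, then
$H^q(X,\Omega^{[p]}_X\otimes\sL)=0$.
\end{thm}

\subsection{Supports of the higher cohomology sheaves}

The pre-$k$-Du~Bois condition concerns only forms of degree at most $k$. It
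nevertheless restricts the Du~Bois complexes in every degree. The spectral sequence
argument in Step~1 below is known; compare \cite{PSV}.

\begin{prop}\label{prop:supp}
Let $X$ be reduced, projective of pure dimension $n$, and pre-$k$-Du~Bois. Then
\[
\dim\supp\sH^i(\DB^p_X)\le n-i-k-2\qquad\text{for all $p$ and all $i\ge1$,}
\]
where a negative bound means that the sheaf is zero.
\end{prop}
\begin{proof}
\emph{Step 1: the case $i\ge n-k-1$.} By Fact~\ref{f:van} we may assume that
$p\le n-i\le k+1$. By hypothesis we may then assume that $p=k+1$ and $i=n-k-1$.
Consider the spectral sequence of sheaves
\[
E_1^{a,b}=\sH^b(\DB^a_X)^{an}\ \Longrightarrow\ \sH^{a+b}(\bC_{X^{an}}).
\]
A differential leaving position $(p,i)$ lands in total degree $n+1$, where all
terms vanish. A differential arriving at $(p,i)$ starts at $(p-\nu,\,i+\nu-1)$ for
some $\nu\ge1$. That term vanishes, because $p-\nu\le k$ and $i+\nu-1\ge1$. Hence
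$E_1^{p,i}=E_\infty^{p,i}=0$.

\emph{Step 2: the case $i\le n-k-2$.} We use induction on $n$. Let $H$ be a general
hyperplane section. It contains no associated point of any of the finitely many
sheaves $\sH^b(\DB^a_X)$. Fact~\ref{f:hyp} therefore gives exact sequences
\[
\sH^b(\DB^{a-1}_H)(-H)\to\sH^b(\DB^a_X)|_H\to\sH^b(\DB^a_H)\to
\sH^{b+1}(\DB^{a-1}_H)(-H).
\]
The last three terms show, by induction on $a$, that $H$ is pre-$k$-Du~Bois. The
first three terms and the induction on $n$ then show that
$H\cap\supp\sH^i(\DB^p_X)$ has dimension at most $n-i-k-3$. Since $H$ is ample and
$n-i-k-2\ge0$, the claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:van}}

Assume that the group is non-zero, and choose $i$ as in Lemma~\ref{lem:comp}(1).
Since $1\le i\le n-p$, we have $p<n$. Proposition~\ref{prop:supp} gives
$q-1-i\le n-i-k-2$, so $q<n-k$. Finally, $\sH^i(\DB^p_X)$ is supported on
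$X_{\rm sing}$. Hence $q-1-i\le s$, and $p+q\le n+s+1$. \qed

\section{Counterexamples in all remaining bidegrees}\label{sec:ex}

\subsection{Pulling back a quasihomogeneous singularity}

\begin{construction}\label{con}
Let $C\subset\bA^N$ be a normal variety of dimension $c$, smooth away from the
origin, and invariant under the $\bC^*$-action with weights $w_1,\dots,w_N>0$. Fix
$r\ge0$ and choose general forms $F_\nu$ of degree $w_\nu$ on $\bP^{N+r}$. They
define an equivariant morphism
\[
F:\bA^{N+r+1}\setminus\{0\}\to\bA^N.
\]
Let $S\subset X\subset\bP^{N+r}$ be the quotients of the schemes
$F^{-1}(0)\subset F^{-1}(C)$ by $\bC^*$.
\end{construction}

\begin{lem}\label{lem:con}
The scheme $S$ is a non-empty smooth complete intersection of dimension $r$. The
scheme $X$ has pure dimension $c+r$ and is smooth outside $S$. Along $S$ it is
\'etale locally isomorphic to $C\times\bA^r$.
\end{lem}
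\begin{proof}
The first claim is Bertini's theorem. It implies that, near any point of $S$, the
dehomogenised $F_\nu$ are part of a system of \'etale coordinates. This gives the
last claim.

For a fixed point $z\neq0$, the evaluation $F\mapsto F(z)$ is linear and
surjective. The scheme of pairs $(z,F)$ with $F(z)\in C\setminus\{0\}$ is therefore
smooth of codimension $N-c$. Generic smoothness, applied to the projection
$(z,F)\mapsto F$, gives the remaining claim.
\end{proof}

\subsection{Cohomology of the resulting hypersurfaces}

Let $f\in\bC[x_0,\dots,x_c]$, with $c\ge3$, be weighted homogeneous of degree $d$
for positive integral weights $w_0,\dots,w_c$. Assume that $f$ has an isolated
singularity at the origin, and set $\alpha:=\frac1d\sum w_\nu$. Apply
Construction~\ref{con} to $C=\{f=0\}$, and put $n:=c+r$. The result is a normal
hypersurface
\[
X=\{\Phi=0\}\subset\bP:=\bP^{n+1},\qquad\Phi:=f(F_0,\dots,F_c),
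\]
of degree $d$, with singular locus $S$. Consider the graded ring
\[
R:=\bC[z_0,\dots,z_{n+1}]\big/\bigl((\partial_0f)(F),\dots,(\partial_cf)(F)\bigr).
\]
The scheme $\Sigma:=\operatorname{Proj}R$ has support $S$, so $R$ is a complete
intersection of dimension $r+1$. By the Euler relation and the local description in
Lemma~\ref{lem:con}, $\Sigma$ is the zero scheme of the section
$d\Phi\in H^0(X,\Omega^1_\bP(d)|_X)$.

\begin{prop}\label{prop:formula}
Assume that $p,q\le n-1$ and $p+q=n+r+1$. Then for all $m\ge1$,
\[
H^q\bigl(X,\,\Omega^{[p]}_X(m)\bigr)^*\cong R_{\,d(n+1-q-\alpha)-m}.
\]
This group is non-zero if and only if $m\le d(n+1-q-\alpha)$. In particular, it is
non-zero for $m=1$ whenever $\alpha<n+1-q$.
\end{prop}
\begin{proof}
Set $i:=n-p\ge1$, so that $q=i+r+1$. Set $t:=(i+1)d+m-n-2$.

\emph{Step 1: a Koszul complex.} Consider the complex $\sK^\bullet$ with terms
\[
\sK^j:=\Omega^{p+1+j}_\bP\bigl((j+1)d+m\bigr)\big|_X,\qquad 0\le j\le i,
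\]
and differential $d\Phi\wedge$. On $X\setminus S$ the section $d\Phi$ has no zeros.
There, the complex is exact in positive degrees, and $d\Phi\wedge$ identifies
$\Omega^p_X(m)$ with $\sH^0(\sK^\bullet)$.

The sheaf $\sH^0(\sK^\bullet)$ is the kernel of a morphism of vector bundles, and
hence reflexive. Therefore $\sH^0(\sK^\bullet)=\Omega^{[p]}_X(m)$. The other
cohomology sheaves are supported on $S$, and the last of them is
$\sH^i(\sK^\bullet)=\sO_\Sigma(t)$. As $\dim S=r$, we get
\[
\bH^{i+r}(X,\tau_{\ge1}\sK^\bullet)=H^r(\Sigma,\sO_\Sigma(t)).
\]
The truncation triangle thus yields an exact sequence
\begin{equation}\label{eq:seq}
\bH^{i+r}(X,\sK^\bullet)\to H^r(\Sigma,\sO_\Sigma(t))\to
H^q(X,\Omega^{[p]}_X(m))\to\bH^{i+r+1}(X,\sK^\bullet).
\end{equation}

\emph{Step 2: the outer terms.} The sheaf $\sK^j$ is the cokernel of the injection
\[
\Omega^{p+1+j}_\bP(jd+m)\xrightarrow{\ \Phi\ }\Omega^{p+1+j}_\bP((j+1)d+m).
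\]
Both twists are positive. By Bott's formula, $\sK^j$ has no higher cohomology and
its sections lift to $\bP$. Consequently $\bH^\ell(X,\sK^\bullet)=0$ for $\ell>i$,
and $\bH^i(X,\sK^\bullet)$ is a quotient of $H^0(\bP,\sO_\bP(t))$.

If $r\ge1$, the middle map of \eqref{eq:seq} is therefore an isomorphism. If $r=0$,
its target is the cokernel of the restriction
$H^0(\bP,\sO_\bP(t))\to H^0(\Sigma,\sO_\Sigma(t))$. In both cases
\[
H^q(X,\Omega^{[p]}_X(m))\cong H^{r+1}(\bP,\sJ_\Sigma(t))\cong
H^{r+1}_{\mathfrak m}(R)_t,
\]
where $\mathfrak m\subset R$ is the irrelevant ideal.

\emph{Step 3: duality.} The equations of $R$ have degrees $d-w_\nu$. Its canonical
module is therefore $R(b)$, where $b=d(c+1-\alpha)-n-2$. By graded local duality,
$H^{r+1}_{\mathfrak m}(R)_t$ is dual to $R_{b-t}$. Since $c-i=n+1-q$, we find
\[
b-t=d(n+1-q-\alpha)-m.
\]
The ring $R$ is generated in degree one and has positive dimension, so
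$R_\ell\neq0$ exactly for $\ell\ge0$. The last assertion follows because $d\alpha$
is an integer.
\end{proof}

\begin{example}[Threefolds]
Let $F_0,F_1,F_2$ be general cubics and $G$ a general quadric on $\bP^4$. The
sextic $F_0^2+F_1^2+F_2^2+G^3=0$ has $54$ singular points, all of type $A_2$. Here
$\alpha=11/6$, so $H^2(X,\Omega^{[2]}_X(1))\cong\bC$.

The same conclusion holds for the Fano quartic $Q_0^2+Q_1^2+Q_2^2+\ell^4=0$, built
from general quadrics and a general linear form. It has eight points of type $A_3$,
and $\alpha=7/4$.
\end{example}

\begin{rem}[No fixed power of $\sL$ restores vanishing]
Multiplying all weights by a common factor increases $d$, but changes neither
$\alpha$ nor the singularity. If $\alpha<n+1-q$, then vanishing fails for all of
$\sO_X(1),\dots,\sO_X(m)$, where $m$ can be made arbitrarily large with the
dimension and the singularity type fixed.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:A}}

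By Theorem~\ref{thm:van}, it remains to construct an example when
\[
p\le n-1,\qquad q\le n-k-1,\qquad n+1\le p+q\le n+s+1.
\]
Set $r:=p+q-n-1$ and $c:=n-r$. Then $0\le r\le s$. Hence $c\ge n-s\ge2k+2$, and
also $c=(n-p)+(n+1-q)\ge k+3$. Choose an odd number $e>2c$, and let
\[
f:=x_0^2+\dots+x_{2k+2}^2+x_{2k+3}^e+\dots+x_c^e,
\]
where the $e$-th powers are absent if $c=2k+2$. We have
\[
k+1<\alpha=k+\frac32+\frac{c-2k-2}{e}<k+2\le n+1-q.
\]
By Proposition~\ref{prop:formula}, the associated hypersurface $X$ satisfies
$H^q(X,\Omega^{[p]}_X(1))\neq0$. Its singular locus has dimension $r\le s$. We
check the remaining conditions.

Locally $X$ has the form $xy=g(z)$, and it is smooth in codimension two. It is
therefore terminal \cite[1.42]{Kol13}, and in particular has rational
singularities. Its minimal exponent is $\alpha>k+1$, so it is pre-$k$-Du~Bois by
\cite[Thm.~1.1]{MOPW}.

By Grothendieck's theorem, a local complete intersection is factorial once it is
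factorial in codimension at most three \cite[Exp.~XI, Cor.~3.14]{SGA2}. This
settles the case $c\ge4$. If $c=3$, the local ring at a generic point of $S$ has a
faithfully flat local extension $K[[x,y,z,w]]/(xy+z^2+w^e)$ with $K$ algebraically
closed. This ring is factorial, because $z^2+w^e$ is irreducible. Hence $X$ is
factorial. \qed

\subsection{Proof of Theorem~\ref{thm:B}}

Vanishing for $p=0$ and for $q\le1$ is \cite[Prop.~4.3 and Rem.~4.4]{GKP14}. Assume
that $p\ge1$, $q\ge2$ and $p+q<n$. As in \cite[Example~4.6]{GKP14}, we use a cone.

Set $e:=p+q-1\ge2$. Let $W\subset\bP^{e+1}$ be a smooth hypersurface of degree $e$,
and put
\[
V:=W\times(\bP^1)^{n-p-q},\qquad\mathscr A:=\sO_V(1,\dots,1).
\]
Then $\dim V=n-1$ and $\omega_V\cong\mathscr A^{-2}$. The projective cone $X$ over
$(V,\mathscr A)$ is smooth away from its vertex $x$. The divisor $K_X$ is Cartier,
and the exceptional divisor of the standard resolution has discrepancy one. So $x$
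is a Gorenstein terminal point.

By Griffiths' description of primitive cohomology \cite{Gri69},
$H^{p,q-1}_{\rm prim}(W)$ is the part of degree $(q-1)e-2$ of the Jacobian ring of
$W$. That ring is non-zero in all degrees from $0$ to $e^2-4$. Since
$1\le q-1\le e-1$, we get $H^{p,q-1}_{\rm prim}(W)\neq0$. The restriction map from
$V$ to a fibre $W\times\{\mathrm{pt}\}$ is surjective on cohomology. It follows
that
\begin{equation}\label{eq:lef}
c_1(\mathscr A):H^{q-2}(V,\Omega^{p-1}_V)\to H^{q-1}(V,\Omega^p_V)
\end{equation}
is not surjective.

Let $\rho:U\to V$ be the punctured affine cone. The $\bC^*$-invariant part of
$\rho_*\Omega^p_U$ is an extension of $\Omega^{p-1}_V$ by $\Omega^p_V$. Up to a
non-zero constant, its connecting map is \eqref{eq:lef}. As $q\ge2$, we obtain
\[
H^q_x(X,\Omega^{[p]}_X)=H^{q-1}(U,\Omega^p_U)\neq0.
\]
By local duality, the sheaf
$\mathscr E:=\mathscr Ext^{\,n-q}(\Omega^{[p]}_X,\omega_X)$ is non-zero. For a
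sufficiently high power $\sL$ of an ample line bundle, Serre duality and Serre
vanishing give
\[
H^q(X,\Omega^{[p]}_X\otimes\sL^{-1})^*\cong H^0(X,\mathscr E\otimes\sL)\neq0.
\]
This proves the theorem. \qed

\section{A local criterion for vanishing}\label{sec:local}

Throughout this section, $C$ is as in Theorem~\ref{thm:C}. For $i\ge1$ the sheaf
$\sH^i(\DB^a_C)$ is supported at the vertex. We identify it with the
finite-dimensional graded module $\bH^i(C,\DB^a_C)$.

\subsection{Weights}

\begin{lem}\label{lem:weights}
For $i\ge1$, all weights of $M:=\bH^i(C,\DB^a_C)$ are strictly positive.
\end{lem}
\begin{proof}
The action extends to a morphism $\mu:\bA^1\times C\to C$. Computing with a product
hyperresolution gives
\[
\bH^i(\bA^1\times C,\DB^a_{\bA^1\times C})
=M[t]\oplus\bH^i(C,\DB^{a-1}_C)[t]\,dt.
\]
Thus the endomorphism $\mu_t^*$ of $M$ depends polynomially on $t\in\bA^1$. The map
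$\mu_0$ factors through a point, so $\mu_0^*=0$ on $M$, because $i\ge1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}

\subsubsection*{The local condition implies vanishing}
Let $X$ be of type $C$ and of dimension $n$. Its singular locus has dimension at
most $n-c$. Assume that $H^{n-j}(X,\Omega^{[p]}_X\otimes\sL)\neq0$ for some $p>j$.
Lemma~\ref{lem:comp}(1) gives an index $i\ge1$ with $\sH^i(\DB^p_X)\neq0$ and
$n-j-1-i\le n-c$, that is, $i\ge c-j-1$. By Lemma~\ref{lem:smooth}, some $\DB^a_C$
has cohomology in a degree at least $i$. So (2) fails.

\subsubsection*{Vanishing implies the local condition}
Assume that (2) fails. Let $(i,a)$ be the leading pair of $C$, so that
$i\ge\max\{1,\,c-j-1\}$, and set $M:=\sH^i(\DB^a_C)$. By Lemma~\ref{lem:weights},
$M$ has a one-dimensional graded quotient module of some weight $e\ge1$.

Choose a homogeneous embedding of $C$ and apply Construction~\ref{con} with
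$r:=c$. Then $S$ is connected. Replace $X$ by its connected component containing
$S$. This is a projective variety of type $C$ and of dimension $n=c+r$.

Let $U\subset X$ be a neighbourhood of $S$ such that $F:\widehat U\to C$ is smooth,
where $\rho:\widehat U\to U$ is the tautological $\bC^*$-bundle. The morphisms $F$
and $\rho$ have relative dimensions $r+1$ and $1$, and $\omega_{\widehat U/U}$ is
equivariantly trivial. Apply Lemma~\ref{lem:smooth} to both. With $p:=a+r$, the
leading pair of $X$ is $(i,p)$, and there is an equivariant isomorphism
\[
\rho^*\sH^i(\DB^p_U)\cong F^*M\otimes\omega_{\widehat U/C}.
\]
The restriction of $\omega_{\widehat U/C}$ to $\widehat S=F^{-1}(0)$ is
$\omega_{\widehat S}=\rho^*\omega_S$. A one-dimensional module of weight $e$ at the
vertex pulls back and descends to $\sO_S(-e)$. For instance, the class of the
$\nu$-th coordinate function gives the summand $\sO_S(-w_\nu)$ of the conormal
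bundle of $S$. We obtain a surjection
\[
\sH^i(\DB^p_X)\otimes\sO_X(1)\longrightarrow\omega_S(1-e).
\]
The complex $\tau_{\ge1}\DB^p_X$ is supported on the $r$-dimensional variety $S$,
and has no cohomology in degrees greater than $i$. Hence
\[
\bH^{i+r}\bigl(X,\tau_{\ge1}\DB^p_X(1)\bigr)=H^r\bigl(X,\sH^i(\DB^p_X)(1)\bigr),
\]
and this group surjects onto
$H^r(S,\omega_S(1-e))=H^0(S,\sO_S(e-1))^*\neq0$.

Set $q:=i+r+1$. Then $p+q=n+a+i+1>n+1$, and Lemma~\ref{lem:comp}(2) gives
$H^q(X,\Omega^{[p]}_X(1))\neq0$. Here $n-q=c-i-1\le j$.

Finally, let $b:=j-(n-q)\ge0$, let $X':=X\times\bP^b$, and let
$\sL':=\sO_X(1)\boxtimes\sO_{\bP^b}(b+1)$. The sheaf
$\Omega^{[p]}_X(1)\boxtimes\sO_{\bP^b}$ is a direct summand of
$\Omega^{[p+b]}_{X'}\otimes\sL'$, so that
$H^q(X',\Omega^{[p+b]}_{X'}\otimes\sL')\neq0$. Since $q=\dim X'-j$ and $p+b>j$,
Assertion (1) fails.

The last sentence of the theorem follows by letting $j$ vary and using
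Fact~\ref{f:rat}. \qed

\subsection{Hypersurface singularities}

\begin{cor}\label{cor:node}
Let $C$ be a quasihomogeneous isolated rational hypersurface singularity of
dimension $c\ge3$. Then \eqref{eq:pos} holds on all projective varieties of type
$C$ if and only if $C$ is the three-dimensional ordinary double point.
\end{cor}
\begin{proof}
The threefold node is toric, so its Du~Bois complexes are sheaves
\cite[Exp.~V, Sect.~4]{GNPP} and Theorem~\ref{thm:C} applies.

In general, the weights can be chosen with $w_\nu\le d/2$ \cite{Sai71}. Then
$\alpha\le(c+1)/2\le c-1$, and $\alpha=c-1$ holds only for a quadric with $c=3$. In
every other case, Proposition~\ref{prop:formula} with $r=0$ and $(p,q)=(c-1,2)$
gives a counterexample.
\end{proof}

\begin{question}\label{q}
Is there a local criterion for singularities without a $\bC^*$-action? In
particular, does \eqref{eq:pos} fail for every Gorenstein terminal threefold
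singularity other than the node?
\end{question}

\section{Closed reflexive one-forms}\label{sec:one}

We show that a closed algebraic reflexive one-form is, Zariski-locally, the
pull-back of a closed form on a smooth variety. The idea of realising closed forms
as pull-backs of invariant forms on commutative algebraic groups goes back to
Rosenlicht and Serre; see \cite{FW84} for smooth varieties of any dimension.

\begin{fact}[{cf.~\cite[Sect.~10.1]{Del74}}]\label{f:uve}
Let $A$ be a semi-abelian variety and $E\to A$ its universal extension by a vector
group. Then $E^{an}\cong(\bC^*)^{b_1(A)}$. The invariant one-forms on $E$ are
closed, and map isomorphically onto $H^1(E^{an},\bC)=H^1(A^{an},\bC)$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Local primitives are unique up to constants, so the assertion is Zariski-local. We
may assume that $X$ is affine. Let $\pi:Y\to X$ be a projective resolution. By the
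extension theorem \cite{KS21}, $\sigma$ extends to a closed regular form
$\widetilde\sigma$ on $Y$.

Let $Y\to A$ be the semi-abelian Albanese morphism. It induces an isomorphism on
first cohomology with complex coefficients. Since $X$ is affine with rational
singularities, $H^1(Y,\sO_Y)=0$. The morphism therefore lifts to $\beta:Y\to E$,
with $E$ as in Fact~\ref{f:uve}.

Choose an invariant form $\omega$ on $E$ such that $\widetilde\sigma-\beta^*\omega$
has trivial class in $H^1(Y^{an},\bC)$. By Grothendieck's comparison theorem for
algebraic de Rham cohomology, there is a regular function
$g\in H^0(Y,\sO_Y)=H^0(X,\sO_X)$ with $\widetilde\sigma=\beta^*\omega+dg$.

The fibres of $\pi$ are connected and projective, and $E^{an}$ is Stein. Hence
$\beta$ contracts them. As $X$ is normal, $\beta=\gamma\circ\pi$ for a morphism
$\gamma:X\to E$. The algebraic K\"ahler form
\[
\gamma^*\omega+dg\in H^0(X,\Omega^1_X)
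\]
lifts $\sigma$. If $h$ is a local holomorphic primitive of $\omega$ on the manifold
$E$, then this form equals $d(h\circ\gamma+g)$. So $\sigma$ has local holomorphic
primitives, and $\sigma_K=\gamma^*\omega+dg$.
\end{proof}

\end{document}
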